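\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Scholium}[Lemma]{Scholium}
\numberwithin{equation}{section}

\newcommand{\tact}{|\!\bigcirc}
\newcommand{\C}{{\mathbf C}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Syzygies of Decomposable Ternary Cubics, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12cm}{\small
Chipalkatti found the equivariant minimal resolutions of the six varieties of
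factorisable ternary cubics, together with concomitants generating their ideals,
starting from machine computations. We give a short proof of all these results
which needs no computer.}
\end{center}
\bigskip

A ternary cubic $F$ over $\C$, taken up to a scalar, is a point of $\P^9$. The ways
in which $F$ can factor give six irreducible $SL_3$-stable subvarieties. Each is the
closure of the set of forms shown below, where $L,L_i$ are linear and $Q$ is quadratic.
\[
\begin{array}{llc}
\text{locus} & \text{general member} & \text{dimension}\\ \hline
X_{\equiv} & L^3 & 2\\
X_{\neq} & L_1^2L_2 & 4\\
X_Y & L_1L_2L_3,\ \text{the lines concurrent} & 5\\
X_\Delta & L_1L_2L_3 & 6\\
X_{\tact} & QL,\ \text{the line touching the conic} & 6\\
X_\emptyset & QL & 7
\end{array}
\]
For each locus one asks for the syzygies of its ideal as representations of $SL_3$,
and for generators of the ideal in the form of classical concomitants. Both questions
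were answered in \cite{Chip}.

\begin{Theorem}[Chipalkatti]
\leavevmode
\begin{itemize}
\item[(I)] The nonzero syzygy modules of the six ideals are those listed in
\eqref{res.equiv}, \eqref{res.Y}, \eqref{res.neq}, \eqref{res.Delta},
\eqref{res.empty} and \eqref{res.tact}.
\item[(II)] The ideals are generated by the coefficients of the concomitants
assigned to them in \eqref{generators}.
\end{itemize}
\end{Theorem}

The proof in \cite{Chip} takes the ideals and their Betti numbers from Macaulay-2.
It then identifies the representations through hypercohomology spectral sequences and
Maple decompositions of plethysms as large as $\Sym^8(\Sym^3\C^3)$. In the proof
below no Betti number is assumed. Each ideal is tied, by a short exact sequence, to
modules whose resolutions can be read off at once. The only plethysms needed are the
exterior powers of $\Sym^2\C^3$ and $\Sym^3\C^3$.

The main new ingredient concerns $X_\emptyset$ and $X_{\tact}$. Let $S,T$ be the
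invariants of degrees $4,6$, and adjoin $\lambda=T/S$ to the coordinate ring of
$X_\emptyset$. The resulting ring $A$ is presented by the Jacobian matrix of $S,T$, and
has a resolution of length two. The coordinate ring of $X_{\tact}$ is simply
$A/\lambda A$. The same resolution describes the equations of $X_\emptyset$ which lie in
$(S,T)$, and the remaining ones are found by restriction to cuspidal cubics.

The other loci owe more to earlier work. The resolution of $X_Y$ is due to Porras
\cite{Porras}. For $X_\equiv$ we follow \cite{Chip}, noting only that the duality used
there also gives the shape of the Betti table. We treat $X_{\neq}$ as a divisor in
$X_Y$. The idea of resolving a tangential variety inside a rank variety appears in
Landsberg and Weyman \cite{LW}, and the ideal generators of tangential varieties of all
Veronese varieties were found by Oeding and Raicu \cite{OR}. For $X_\Delta$ we use the
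normalisation of the coordinate ring, whose graded pieces already occur in \cite{Chip}.
Raicu, Sam and Weyman \cite[\S 3 and Example 4.5]{RSW} show that it is Gorenstein and
record its resolution; we include a derivation. I know of no earlier derivation of the
resolutions of $X_{\neq}$, $X_\emptyset$ or $X_{\tact}$ which avoids a computer.

Section 1 collects the standard tools. Sections 2--6 prove (I), and Section 7
proves (II).

\section{Preliminaries}

We keep the notation of \cite{Chip}. Let $V$ have dimension three, with basis
$u_1,u_2,u_3$ and dual basis $x_1,x_2,x_3$. Write $S_{ab}$ or $\{ab\}$ for the Schur
module $S_{a,b}V$ of $SL(V)$, and $S_a=\Sym^aV$. Thus $S_{a,b}^*=S_{a,a-b}$. A list such
as $\{42,21\}$ denotes a direct sum, and $\{42\}\{21\}$ a tensor product. Differences
are taken in the representation ring. The space of cubics is $W=S_3^*=\{33\}$, and its
coordinate ring is $R=\Sym(S_3)$. All maps are equivariant.

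\subsection{Syzygies}
For a graded $R$-module $N$, put $\Tor_i(N)=\Tor_i^R(N,\C)$. The syzygy modules of an
ideal $I$ are
\[ M_{jp}=\Tor_p(I)_{j+p}=\Tor_{p+1}(R/I)_{j+p}. \]
A Betti table shows $\dim M_{jp}$ in row $j$ and column $p$. Suppose that $N$ is
Cohen--Macaulay of codimension $c$, with canonical module $N(-a)$. Dualising its minimal
resolution gives
\begin{equation}\label{duality}
\Tor_i(N)_n^*=\Tor_{c-i}(N)_{10-a-n}.
\end{equation}

\subsection{Bundles on the Flag Variety}
All bundles live on the variety of flags
$\langle x\rangle\subset\langle x,y\rangle\subset\langle x,y,z\rangle=V^*$. Let
$\O(a,b,c)$ be the line bundle whose fibre is dual to
\[ \langle x\rangle^{a}\otimes(\langle x,y\rangle/\langle x\rangle)^{b}
\otimes(V^*/\langle x,y\rangle)^{c}. \]
In particular $\O(1,1,1)$ is trivial. Bott's theorem \cite[\S 4.1]{Weyman} gives the
cohomology of $\O(a,b,c)$. If two of the numbers $a+2,b+1,c$ coincide, it is zero.
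Otherwise arrange them in decreasing order as $a'+2,b'+1,c'$, by a permutation with $j$
inversions. Then the only nonzero group is $H^j=S_{a'-c',b'-c'}$.

Let $\U$ be a homogeneous subbundle of $W\otimes\O$, and let $\xi\subset S_3\otimes\O$ be
its annihilator. For a line bundle $\LL$, consider the graded $R$-module
\[ \Gamma(\LL)=\bigoplus_{n\ge0}H^0(\LL\otimes\Sym^n\U^*). \]
Thus $\Gamma(\O)$ is the ring of functions on the total space of $\U$, and the kernel of
$R\to\Gamma(\O)$ is the ideal of the image of $\U$ in $W$. We use the basic theorem of
the Kempf--Weyman technique \cite[Theorems 5.1.2 and 5.4.1]{Weyman} in the following form.

\begin{Proposition}\label{KW}
If $H^j(\LL\otimes\wedge^k\xi)=0$ whenever $j>k$, then
\[ \Tor_i(\Gamma(\LL))_k=H^{k-i}(\LL\otimes\wedge^k\xi)\quad\text{for all $i,k$}. \]
\end{Proposition}

Let $\Q$ be the bundle with fibre $\langle x,y\rangle^*$. There is an exact sequence
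\begin{equation}\label{binary}
0\lra S_2\otimes\O(0,0,1)\lra S_3\otimes\O\lra\Sym^3\Q\lra0.
\end{equation}

\subsection{Exterior Powers}
For $k=0,\dots,6$, the modules $\wedge^kS_2$ are
\[ \{00\},\ \{20\},\ \{31\},\ \{33,30\},\ \{32\},\ \{22\},\ \{00\}. \]
We also have $\wedge^{10-n}S_3=(\wedge^nS_3)^*$, and
\begin{equation}\label{wedge}
\begin{array}{ll}
\wedge^2S_3=\{51,33\}, & \wedge^3S_3=\{63,60,42,00\},\\
\wedge^4S_3=\{72,66,63,42,30\}, & \wedge^5S_3=\{75,72,54,51,33,30\}.
\end{array}
\end{equation}
These decompositions are standard, but here is a way to check \eqref{wedge}. The exterior
powers of $\Sym^3\Q$ are $\O$, $S_{30}\Q$, $S_{51}\Q\oplus S_{33}\Q$, $S_{63}\Q$ and
$S_{66}\Q$. The bundle $S_{ab}\Q\otimes\O(0,0,c)$ has the same cohomology as $\O(a,b,c)$.
Taking Euler characteristics of exterior powers in \eqref{binary} therefore gives
$\wedge^2S_3=\{51,33\}$ and
\begin{align*}
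\wedge^3S_3&=\{33,30\}-\{31\}\{20\}+\{20\}\{40,22\}+\{63\},\\
\wedge^4S_3&=\{32\}\{10\}-\{33,30\}\{21\}+\{31\}\{11\}+\{20\}\{52\}+\{66\},\\
\wedge^5S_3&=\{22\}\{20\}-\{32\}\{22\}+\{33,30\}(\{00\}-\{30\})\\
&\qquad+\{31\}\{41\}+\{20\}\{55\}.
\end{align*}
The Littlewood--Richardson rule reduces these to \eqref{wedge}.

\subsection{Concomitants}
A concomitant of type $(d,m,n)$ is an equivariant polynomial map $\Phi$ of degree $d$
from $W$ to the forms of bidegree $(m,n)$ in $(x,u)$. Its coefficients span a
subrepresentation of $R_d$. For a nonzero concomitant of type $(d,3,0)$ this is
$\{30\}$, and for one of type $(d,0,3)$ it is $\{33\}$.

\begin{Lemma}\label{weights}
A concomitant of type $(d,m,n)$ vanishes
\[
\begin{array}{ll}
\text{on $X_\equiv$ if $3d>m+n$,}\qquad & \text{on $X_{\neq}$ if $2d>m+n$,}\\
\text{on $X_{\tact}$ if $d>m+n$,} & \text{on $X_Y$ if $3d>m+2n$.}
\end{array}
\]
\end{Lemma}

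\begin{proof}
If $F$ has weight $w$ for a one-parameter subgroup, then $\Phi(F)$ has weight $dw$. Give
$x_1,x_2,x_3$ the weights $1,0,-1$. The cubics $x_1^3$, $x_1^2x_2$ and
$x_1(x_1x_3+x_2^2)$ have weights $3,2,1$, and their orbits are dense in the first three
loci. A monomial of bidegree $(m,n)$ has weight at most $m+n$. For $X_Y$ use the weights
$1,1,-2$. Then cubics in $x_1,x_2$ have weight $3$, and the bound is $m+2n$.
\end{proof}

\subsection{The Invariants $S$ and $T$}\label{ST}
We need three classical facts (see \cite[Ch.~V]{Salmon} and \cite[\S 10.3]{Dolgachev}).
\begin{itemize}
\item[(a)] There are invariants $S,T$ of degrees $4,6$ such that $S^3-T^2$ is the
discriminant, and $S(xyz)\neq0$. On the forms $y^2z-x^3-pxz^2-qz^3$ they restrict to
nonzero multiples of $p$ and $q$. Every irreducible cubic has this shape in suitable
coordinates.
\item[(b)] $S=T=0$ exactly on the cubics which can be written as $ax^2z+c(x,y)$ in
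suitable coordinates, with $a\in\C$ and $c$ a binary cubic. These include the cuspidal
cubics.
\item[(c)] A smooth or irreducible nodal cubic has a finite stabiliser in $SL_3$.
\end{itemize}
By (a), $dS$ and $dT$ are independent at every irreducible cubic. By (b), the locus
$S=T=0$ is irreducible and contains such cubics. Hence $(S,T)$ is a generically reduced
complete intersection, and so it is a prime ideal of height two.

\section{The Locus $X_\equiv$}
\[
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
2&27&105&189&189&105&27&\\
3&&&&&&&1
\end{array}
\]
The coordinate ring is the Veronese ring $N=\bigoplus S_{3n}$. It is Cohen--Macaulay of
codimension $7$, with canonical module $N(-1)$. By \eqref{duality}, $\Tor_i(N)_n$ is dual
to $\Tor_{7-i}(N)_{9-n}$. In particular $\Tor_7(N)$ is $\{00\}$, in degree $9$.

Let $1\le i\le6$. Since the ideal contains no linear forms, $\Tor_i(N)_n\ne0$ requires
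both $n>i$ and $9-n>7-i$, that is, $n=i+1$. The Euler characteristic of the Koszul complex
of $N$ in degree $p+2$ now gives
\[ M_{2p}=\sum_{i=0}^{p+2}(-1)^{p+1-i}\,{\wedge^i}S_3\otimes S_{3(p+2-i)}
\qquad(0\le p\le5). \]
Apply \eqref{wedge} and Pieri's rule for $p=0,1,2$, and duality for the rest:
\begin{equation}\label{res.equiv}
\begin{array}{l}
M_{20}=M_{25}=\{42\},\qquad M_{21}=M_{24}=\{54,51,42,21\},\\
M_{22}=M_{23}=\{63,54,51,42,33,30,21\},\qquad M_{36}=\{00\}.
\end{array}
\end{equation}

\section{The Loci $X_Y$ and $X_{\neq}$}\label{sec.Y}
\[
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
3&20&45&36&10\\
4&28&126&225&200&90&18&1
\end{array}
\]
This is the table of $X_{\neq}$, and its first row is the table of $X_Y$. Let $\U$ be the
bundle of cubics in $x,y$. Its image in $W$ is the cone over $X_Y$, and by \eqref{binary}
\[ \wedge^k\xi=\wedge^kS_2\otimes\O(0,0,k). \]

For $k>0$, the only cohomology of $\O(0,0,k)$ is $H^2=S_{k-3}$, which occurs when
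$k\ge3$. By Proposition \ref{KW}, the module $\Gamma(\O)$ is generated by $1$, so it
equals $R/I_Y$. Its syzygy modules are $M_{3p}=\wedge^{p+3}S_2\otimes S_p$, namely
\begin{equation}\label{res.Y}
\begin{array}{ll}
M_{30}=\{33,30\},& M_{31}=\{42,33,21\},\\
M_{32}=\{42,21,00\},& M_{33}=\{30\}.
\end{array}
\end{equation}

An element of $\Gamma(\O)$ vanishes on $X_{\neq}$ exactly when it vanishes, in each fibre
of $\U$, on the binary cubics with a repeated factor. This means that it is divisible by
their discriminant, which spans a line bundle $\O(6,6,0)\subset\Sym^4\U^*$. Hence
\[ 0\lra I_Y\lra I_{\neq}\lra\Gamma(\O(6,6,0))(-4)\lra0 \]
is exact. For $0\le k\le6$, the only cohomology of $\O(6,6,k)$ is $H^0=S_{6-k}^*$. So
$\Tor_p$ of the right hand term is $\wedge^pS_2\otimes S_{6-p}^*$, in degree $p+4$. Since
$\Tor_{p-1}(I_Y)$ lies in degree $p+2$, all connecting maps vanish. The syzygy modules of
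$I_{\neq}$ are therefore those in \eqref{res.Y} together with
$M_{4p}=\wedge^pS_2\otimes S_{6-p}^*$, namely
\begin{equation}\label{res.neq}
\begin{array}{l}
M_{40}=\{66\},\qquad M_{41}=\{75,54,33\},\\
M_{42}=\{75,63,54,42,33,21\},\\
M_{43}=\{66,63,54,42,42,30,21,00\},\\
M_{44}=\{54,42,33,30,21\},\quad M_{45}=\{33,21\},\quad M_{46}=\{00\}.
\end{array}
\end{equation}

\section{The Locus $X_\Delta$}
\[
\begin{array}{c|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
4&35&119&210&252&210&120&45&10&1\\
5&&&1
\end{array}
\]
The ideal $I$ of $X_\Delta$ is zero in degrees $\le3$. Indeed $I\subset I_Y$, and $I_Y$
begins with $\{33,30\}$ in degree $3$. By Lemma \ref{weights}, these two summands are
spanned by the partial derivatives of $S$ and by the coefficients of the Hessian. Neither
summand vanishes at $xyz$, since $S(xyz)\ne0$ and the Hessian of $xyz$ is $2xyz$.

Multiplication of linear forms is a finite morphism $(\P^2)^3\to\P^9$. It makes the Segre
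ring $\Sigma=\bigoplus S_n^{\otimes3}$ a Cohen--Macaulay $R$-module of codimension $3$,
with canonical module $\Sigma(-3)$. The generator of the latter is a product of three
$2$-forms, so it is fixed by permutations of the factors. Hence the ring of invariants
\[ B=\Sigma^{\mathfrak S_3}=\bigoplus\Sym^3(S_n) \]
is Cohen--Macaulay with canonical module $B(-3)$.

The map $R\to B$ has kernel $I$. In degrees $0,1,2,3$, the dimensions of $R$ are
$1,10,55,220$ and those of $B$ are $1,10,56,220$. So in degrees $\le3$, the module $B$ is
an extension of $\C(-2)$ by $R$. By the Koszul complex, $\Tor_i(\C(-2))$ is
$\wedge^iS_3$, in degree $i+2$. This determines $\Tor_i(B)_n$ for $n\le3$, and
\eqref{duality} then determines it for $n\ge4$. The nonzero terms are
\[
\begin{array}{lll}
\Tor_0(B)_0=\{00\},&\Tor_0(B)_2=\{00\},&\Tor_1(B)_3=\{30\},\\
\Tor_3(B)_7=\{00\},&\Tor_3(B)_5=\{00\},&\Tor_2(B)_4=\{33\}.
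\end{array}
\]
In particular $B$ is generated in degrees $\le2$, so that
\[ 0\lra R/I\lra B\lra\C(-2)\lra0 \]
is exact in all degrees. We know that $M_{jp}=0$ for $j\le3$. The long exact sequence of
$\Tor$ thus gives $M_{jp}=\Tor_{p+1}(B)_{j+p}$ for $j\ge5$, and
\[ 0\lra\Tor_{p+2}(B)_{p+4}\lra\wedge^{p+2}S_3\lra M_{4p}\lra0. \]
By \eqref{wedge},
\begin{equation}\label{res.Delta}
\begin{array}{ll}
M_{40}=\{51\},& M_{41}=\{63,60,42\},\\
M_{42}=\{72,66,63,42,30\},& M_{43}=\{75,72,54,51,33,30\},\\
M_{44}=\{75,63,60,42,33\},& M_{45}=\{66,63,42,00\},\\
M_{46}=\{54,30\},& M_{47}=\{33\},\\
M_{48}=\{00\},& M_{52}=\{00\}.
\end{array}
\end{equation}

\begin{Scholium}
An explanation of the relations $M_{42}=M_{44}^*$, $M_{43}=M_{43}^*$ and
$M_{41}\oplus\C=M_{45}^*$ was requested in \cite{Chip}. They are instances of
$\wedge^nS_3=(\wedge^{10-n}S_3)^*$.
\end{Scholium}

\section{The Locus $X_\emptyset$}
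\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
8&35&70&45&8\\
9&&&&1
\end{array}
\]
Let $I$ be the ideal of $X_\emptyset$, and let $J=I\cap(S,T)$. We resolve $J$ in Steps I
and II, and $I/J$ in Steps III and IV.

\subsection{Step I: The Ring $A$}
Since $S\notin I$, we may put $\lambda=T/S$ in the fraction field of $R/I$. Reducible
cubics are singular, so $\lambda^2=S$ and $\lambda^3=T$. Hence
\[ A=R/I+(R/I)\,\lambda \]
is a graded domain, with $\deg\lambda=2$.

A general reducible cubic $F$ is singular at two points. The cubics singular at either
point form a linear space through $F$, on which the discriminant vanishes. These two
spaces span $W$, as one sees on monomials by taking two coordinate points. Therefore
$d(S^3-T^2)$ vanishes on $X_\emptyset$, which says that
\begin{equation}\label{dT}
2\,dT=3\lambda\,dS\quad\text{on $X_\emptyset$}.
\end{equation}

Regard $W\otimes R$ as the module of polynomial vector fields on $W$. Let $\varphi$ send an
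element of $\mathfrak{sl}_3=S_{21}$ to the linear vector field which it induces. For a
vector field $v$, put $\psi(v)=(2\,vT,\,-3\,vS)$.

\begin{Proposition}\label{resA}
The following sequence is exact:
\[ 0\to S_{21}\otimes R(-6)\xrightarrow{\varphi}W\otimes R(-5)
\xrightarrow{\psi}R\oplus R(-2)\xrightarrow{(1,\lambda)}A\to0. \]
\end{Proposition}

\begin{proof}
It is a complex, by the invariance of $S,T$ and by \eqref{dT}. By \S\ref{ST}, $\psi$ has
rank $2$ outside $X_\emptyset$, and $\varphi$ has rank $8$ outside
$X_\emptyset\cup\{S=T=0\}$. These ranks add up to $\dim W$, and they drop only in
codimension two. By the Buchsbaum--Eisenbud criterion \cite{BE}, $\varphi$ and $\psi$ form
a free resolution of $A'=\coker\psi$.

Thus $A'$ has projective dimension at most two and is supported in $X_\emptyset$. So it is
Cohen--Macaulay, and $I$ is its only associated prime. Its Hilbert series is
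\[ \frac{1+t^2-10t^5+8t^6}{(1-t)^{10}}=\frac{1+2t+4t^2+6t^3+8t^4}{(1-t)^8}, \]
which gives multiplicity $21$. The map $(Q,L)\mapsto QL$ from $\P^5\times\P^2$ onto
$X_\emptyset$ is birational, so $\deg X_\emptyset=\binom72=21$ as well. Hence $A'$ has
length one at the prime $I$. The kernel of $A'\to A$ therefore vanishes at $I$, and so it
is zero.
\end{proof}

\subsection{Step II: The Ideal $J$}
The image of $\psi$ is $E=\{(f,g):f+g\lambda=0\}$. It contains $e=(T,-S)$, and $12e$ is
the image of the Euler vector field. In the domain $A$ we have $fS+gT=S(f+g\lambda)$.
Hence $(f,g)\mapsto fS+gT$ maps $E$ onto $J$. Its kernel is $Re$, since $S,T$ are coprime.
This gives the minimal resolution
\begin{equation}\label{resJ}
0\lra\{21,00\}\otimes R(-10)\lra\{33\}\otimes R(-9)\lra J\lra0,
\end{equation}
where the first map is injective because $J$ has rank one.

\begin{Lemma}\label{zero}
The maps $\Tor_p(J)\to\Tor_p(I)$ are zero.
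\end{Lemma}

\begin{proof}
The determinant of two elements of $E$ vanishes in $A$, so we have a map
$\det:\wedge^2E\to I$. Since $fS+gT=\det(e\wedge(f,g))$, the inclusion of $J$ in $I$
factors as
\[ J\cong E/Re\xrightarrow{\ e\wedge\ }\wedge^2E\xrightarrow{\ \det\ }I. \]
Grade $\wedge^2E$ so that these maps preserve degrees. As $E=\coker\varphi$, there is a
presentation
\[ S_{21}\otimes W\otimes R(-9)\lra\wedge^2W\otimes R(-8)\lra\wedge^2E\lra0. \]
So for $p=0,1$, the module $\Tor_p(\wedge^2E)$ lies in degree $p+8$. But $\Tor_p(J)$ lies
in degree $p+9$, and it vanishes for $p\ge2$.
\end{proof}

\subsection{Step III: Restriction to Cuspidal Cubics}
Now let $\U$ be the rank five bundle of forms
\[ a\,x^2z+c(x,y),\qquad c=c_0x^3+c_1x^2y+c_2xy^2+b\,y^3. \]
By \S\ref{ST}, the kernel of $R\to\Gamma(\O)$ is $(S,T)$. The conditions $a=0$ and $b=0$
depend only on the flag, so $a$ and $b$ span line subbundles $\O(2,0,1)$ and $\O(0,3,0)$
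of $\U^*$.

\begin{Lemma}\label{divisible}
On each fibre of $\U$, every $h\in I$ is divisible by $a^5b^3$.
\end{Lemma}

\begin{proof}
We have
\[ (x+by+b^2z)(xz+y^2-byz-b^2z^2)=x^2z+xy^2+by^3-2b^3yz^2-b^4z^3. \]
Since $h$ vanishes on the left hand side, $b^3$ divides $h(x^2z+xy^2+by^3)$. Whenever
$ac_2\neq0$, the coordinates $y'=\sqrt{c_2}\,y$ and $z'=az+c_0x+c_1y$ bring $ax^2z+c$ to
this shape, with $b$ rescaled. Hence $b^3$ divides $h$ on every fibre.

Apply this to the flag given by the basis $x-sy,\,y,\,z$, for each $s\in\C$. In this basis
the coefficient of $y^3$ in $c$ is $c(s,1)$. Thus $c(s,1)^3$ divides the polynomial
$h\big(a(x-sy)^2z+c\big)$ in $s,a,c_0,c_1,c_2,b$. The coefficient of $a^k$ in this
polynomial has degree at most $2k$ in $s$, whereas $c(s,1)^3$ has degree $9$. So the
coefficient vanishes for $k\le4$. Now put $s=0$.
\end{proof}

The monomial $a^5b^3$ spans the line bundle $\LL=\O(10,9,5)\cong\O(5,4,0)$ in
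$\Sym^8\U^*$. The lemma therefore gives an injection
\[ I/J\hookrightarrow P=\Gamma(\LL)(-8). \]

\subsection{Step IV: The Module $P$}
The fibre of $\xi$ is spanned by the coefficients of $xyz$, $y^2z$, $xz^2$, $yz^2$ and
$z^3$. The last three span a subbundle $V\otimes\O(0,0,2)$, and the quotient is an
extension of $\O(1,1,1)\cong\O$ by $\O(0,2,1)$. Hence $\LL\otimes\wedge^k\xi$ has a
filtration with quotients
\[
\begin{array}{ll}
\wedge^iV\otimes\O(5,4,2i)&(i=k,\,k-1),\\
\wedge^iV\otimes\O(5,6,2i+1)&(i=k-1,\,k-2).
\end{array}
\]
By Bott's theorem, the bundles in the second line have no cohomology. For $i=0,1,2,3$,
those in the first line have only
\[ H^0=\{54\},\quad H^0=\{42,33,21\},\quad H^0=\{21,00\},\quad H^1=\{00\} \]
respectively. A connecting map can occur only for $k=3$, where we get
\[ 0\to H^0(\LL\otimes\wedge^3\xi)\to\{21,00\}\to\{00\}\to
H^1(\LL\otimes\wedge^3\xi)\to0. \]
The first term lies in $H^0(\LL)\otimes\wedge^3S_3=\{54\}\otimes\wedge^3S_3$. This has no
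trivial summand, because $\{51\}$ does not occur in $\wedge^3S_3$. So the first term is
$\{21\}$ and the last is zero. By Proposition \ref{KW}, the nonzero syzygies of $P$ are
\[
\begin{array}{ll}
\Tor_0(P)_8=\{54\},&\Tor_1(P)_9=\{54,42,33,21\},\\
\Tor_2(P)_{10}=\{42,33,21,21,00\},&\Tor_3(P)_{11}=\{21\},\\
\Tor_3(P)_{12}=\{00\}.
\end{array}
\]

In particular, $P$ is generated by the irreducible representation $P_8$. The coefficients
of $dS\wedge dT$ are not all zero, and they lie in $I_8$ by \eqref{dT}. Since $J_8=0$, it
follows that $I/J=P$. By Lemma \ref{zero}, we have exact sequences
\[ 0\lra\Tor_p(I)\lra\Tor_p(P)\lra\Tor_{p-1}(J)\lra0. \]
Removing the terms of \eqref{resJ} leaves
\begin{equation}\label{res.empty}
\begin{array}{lll}
M_{80}=\{54\},&M_{81}=\{54,42,21\},&M_{82}=\{42,33,21\},\\
M_{83}=\{21\},&M_{93}=\{00\}.
\end{array}
\end{equation}

\begin{Scholium}
The proof shows that $I$ is generated by the $2\times2$ minors of the Jacobian matrix of
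$S,T$. The map $\varphi$ is the cubic case of Ruppert's matrix \cite{Ruppert}, in the form
given in \cite[\S 3]{FGOV}, whose maximal minors define the reducible forms as a set. We
have not used that theorem.
\end{Scholium}

\section{The Locus $X_{\tact}$}
\[
\begin{array}{c|ccc}
 &0&1&2\\ \hline
4&1\\
5&10&8\\
6&&10&8
\end{array}
\]
We claim that the coordinate ring of $X_{\tact}$ is $A/\lambda A$. This ring is a quotient
of $R$, because $1$ and $\lambda$ generate $A$. By Proposition \ref{resA}, it is
Cohen--Macaulay of codimension $3$ and multiplicity $2\cdot21=42$. Its support is
$X_\emptyset\cap\{S=0\}$.

The discriminant of the restriction of $Q$ to the line $L=0$ defines an irreducible divisor
of bidegree $(2,2)$ in $\P^5\times\P^2$. This divisor maps birationally onto $X_{\tact}$,
so $\deg X_{\tact}=2\binom72=42$. Away from it, $QL=xyz+qz^3$ in suitable coordinates.
The closure of the $SL_3$-orbit of such a form contains $xyz$, so $S(QL)=S(xyz)\ne0$.

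Hence $A/\lambda A$ is supported on $X_{\tact}$. Its multiplicity equals the degree of
$X_{\tact}$, so it is generically reduced. Being Cohen--Macaulay, it is reduced, and the
claim follows.

Now apply $\Tor$ to
\[ 0\lra A(-2)\xrightarrow{\ \lambda\ }A\lra A/\lambda A\lra0. \]
By Proposition \ref{resA}, $\Tor_i(A(-2))$ and $\Tor_i(A)$ share a degree only for $i=0$.
There the generator $1$ of $A(-2)$ goes to the generator $\lambda$ of $A$. All other terms
survive, so
\begin{equation}\label{res.tact}
M_{40}=\{00\},\quad M_{50}=M_{61}=\{33\},\quad M_{51}=M_{62}=\{21\}.
\end{equation}

\begin{Scholium}
In particular $X_{\tact}$ is arithmetically Cohen--Macaulay. Proving this without a
computer was posed as a problem in \cite{Chip}.
\end{Scholium}

\section{Ideal Generators and Concomitants}

We use the symbolic notation of \cite{GY}. Thus $F=\alpha_x^3=\beta_x^3=\cdots$, and
brackets are $3\times3$ determinants. The concomitants of \cite{Chip}, indexed by their
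types, are
\begin{align*}
\Phi_{222}&=(\alpha\beta u)^2\alpha_x\beta_x,\\
\Phi_{330}&=(\alpha\beta\gamma)^2\alpha_x\beta_x\gamma_x,\\
\Phi_{303}&=(\alpha\beta\gamma)(\alpha\beta u)(\alpha\gamma u)(\beta\gamma u),\\
\Phi_{406}&=(\alpha\beta u)^2(\gamma\delta u)^2(\alpha\delta u)(\beta\gamma u),\\
\Phi_{441}&=(\alpha\beta\gamma)(\alpha\gamma\delta)(\alpha\beta u)\,
 \beta_x\gamma_x\delta_x^2,\\
\Phi_{400}&=(\alpha\beta\gamma)(\alpha\beta\delta)(\alpha\gamma\delta)
 (\beta\gamma\delta),\\
\Phi_{503}&=(\alpha\beta\gamma)(\alpha\beta\delta)(\beta\gamma\epsilon)
 (\alpha\gamma u)(\delta\epsilon u)^2,\\
\Phi_{814}&=\alpha_x(\alpha\beta\gamma)(\alpha\beta\delta)(\beta\gamma\epsilon)
 (\gamma\zeta u)(\delta\epsilon u)(\delta\eta u)(\epsilon\theta u)(\zeta\eta\theta)^2.
\end{align*}
We must show that their coefficients generate the ideals as follows:
\begin{equation}\label{generators}
\begin{array}{lll}
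X_\equiv:\ \Phi_{222};\quad & X_Y:\ \Phi_{330},\Phi_{303};\quad &
X_{\neq}:\ \Phi_{330},\Phi_{303},\Phi_{406};\\
X_\Delta:\ \Phi_{441}; & X_\emptyset:\ \Phi_{814}; &
X_{\tact}:\ \Phi_{400},\Phi_{503}.
\end{array}
\end{equation}

\subsection{Nonvanishing}
To evaluate a symbolic expression on a sum of cubes $\sum L_i^3$, let each Greek letter run
independently over the $L_i$ and add the results. This classical rule follows from
multilinearity.

Take $F=x_1^3+x_2^3+x_3^3$, so that each letter runs over the indices $1,2,3$. A bracket
with a repeated index vanishes, and few terms survive. Summing over permutations $(i,j,k)$
of $(1,2,3)$, with sign $s$, we find
\[
\begin{array}{ll}
\Phi_{222}=\sum x_ix_ju_k^2,&\Phi_{330}=6x_1x_2x_3,\\[2pt]
\Phi_{303}=-6u_1u_2u_3,&\Phi_{441}=-\sum s\,x_j^3x_ku_k,\\[2pt]
\Phi_{503}=-\sum u_j^3,&\Phi_{814}=2\sum s\,x_iu_iu_j^3.
\end{array}
\]
Here is the longest case, that of $\Phi_{814}$. The first three brackets force
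$(\alpha,\beta,\gamma,\delta,\epsilon)=(i,j,k,k,i)$, and their product is $s$. Then
$\alpha_x=x_i$ and $(\delta\epsilon u)=su_j$. The other brackets force
$\{\zeta,\eta\}=\{i,j\}$ and $\theta=k$, and they contribute $2su_iu_j^2$.

In the same way, $\Phi_{406}$ takes the value $-2u_3^6$ at $x_1^3+x_2^3$, and $\Phi_{400}$
takes the value $-24$ at $x_1^3+x_2^3+x_3^3+(x_1+x_2+x_3)^3$. So all eight concomitants are
nonzero, and $\Phi_{406}$ does not vanish on $X_Y$.

\subsection{Cases $X_\equiv$, $X_Y$, $X_{\neq}$ and $X_{\tact}$}
By Lemma \ref{weights}, the concomitants assigned to these loci vanish on them.

The ideal of $X_\equiv$ is generated by an irreducible module of quadrics, which must
therefore be spanned by the coefficients of $\Phi_{222}$. For $X_Y$, the coefficients of
$\Phi_{330}$ and $\Phi_{303}$ span the two summands of $M_{30}$. By \S\ref{sec.Y},
$I_{\neq}/I_Y$ is generated by an irreducible module in degree $4$, and $\Phi_{406}$ has a
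nonzero image there. Finally, the ideal of $X_{\tact}$ is generated in degrees $4$ and $5$,
where it equals $\C\,\Phi_{400}$ and $R_1\Phi_{400}\oplus\{33\}$. Since $R_1=\{30\}$, the
coefficients of $\Phi_{503}$ span the last summand.

\subsection{Cases $X_\Delta$ and $X_\emptyset$}
These ideals are generated by irreducible modules, in degrees $4$ and $8$. So it suffices
to show that $\Phi_{441}$ vanishes on $X_\Delta$ and $\Phi_{814}$ on $X_\emptyset$. Both
have an odd number of brackets. Hence, if a transposition of the indices fixes $F$, it
changes the sign of $\Phi(F)$.

Let $F=x_1x_2x_3$, whose orbit is dense in $X_\Delta$. Both values $\Phi(F)$ are fixed by
the diagonal torus. So they have the form $\sum c_ix_iu_i$, multiplied by $x_1x_2x_3$ or by
$u_1u_2u_3$ respectively. The transposition fixing $i$ gives $c_i=-c_i$, and both values
are zero. This settles $X_\Delta$.

A general point of $X_\emptyset$ is equivalent to $F=x_1x_2x_3+qx_3^3$. Write
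$\Phi_{814}(F)=\sum_k q^k\Psi_k$. We have just seen that $\Psi_0=0$. By equivariance,
$\Psi_k$ has the same weight under the diagonal torus as $x_3^{3k}$. For $k\ge1$, the only
monomial of bidegree $(1,4)$ with such a weight is $x_3u_1^2u_2^2$, which occurs for $k=1$.
It is symmetric in the indices $1,2$, as is $F$, so its coefficient vanishes. Thus
$\Phi_{814}(F)=0$, and the theorem is proved. \qed

\end{document}
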